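\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Approximately Mutually Unbiased Bases in Every Dimension\\
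from Repeated One-Point Modifications:\\
Construction and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
Let $d$ be a positive integer.  Call a family of orthonormal bases of
$\C^d$ \emph{$\eps$-unbiased} if $\bigl|d|\ip uv|^2-1\bigr|\le\eps$ for all
vectors $u,v$ taken from different bases.  We construct $d+1$ such bases
with $\eps=O(d^{-19/80}\sqrt{\log d})$ in every dimension $d$.  This settles
the existence problem for approximately mutually unbiased bases that goes
back to Klappenecker, R\"otteler, Shparlinski and Winterhof.  The best
previous bound that we know for all dimensions is $d|\ip uv|^2=O(\log d)$.
The construction starts from the bases defined by a planar function and
removes the points of its domain one at a time.  Each removal is followed by
a correction that restores orthonormality exactly, and the corrections are
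signed so that their errors cancel.  We also show that, for $\eps\le1/2$
down to a constant multiple of the above bound, the largest number of
$\eps$-unbiased bases exceeds $d+1$ by an amount between
$c\eps^2d/\log d$ and $4\eps^2d$.  As further applications, we obtain
approximately symmetric informationally complete measurements in every
dimension, and more than $\sqrt d$ approximately unbiased real bases in
every large dimension.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\K$ be $\R$ or $\C$.  Orthonormal bases of $\K^d$ are \emph{mutually
unbiased} if $|\ip uv|^2=1/d$ whenever $u$ and $v$ belong to different bases.
There are at most $d+1$ such bases in $\C^d$.
Ivanovi\'c~\cite{Ivanovic1981} attained this bound for prime $d$, and
Wootters and Fields~\cite{WoottersFields1989} attained it for every prime
power.  In odd characteristic, every planar, or perfect nonlinear (PN),
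function gives $d+1$ mutually unbiased bases~\cite{RoyScott2007}.
No such family is known in any other dimension, and their existence is a
central question of quantum information theory; see
\cite{HorodeckiEtAl2022,McNultyWeigert2024}.

Klappenecker, R\"otteler, Shparlinski and Winterhof~\cite{KRSW2005} proposed
an approximate version of the question.  The bases must still be exactly
orthonormal, but the condition between different bases is relaxed to
\begin{equation}\label{eq:KRSW}
 |\ip uv|^2\le\frac{1+o(1)}d ,
\end{equation}
or to weaker bounds.  They obtained $d+1$ bases satisfying \eqref{eq:KRSW}
when $d+1$ is prime, and a weaker estimate for general $d$.  They also
introduced the corresponding relaxation of symmetric informationally complete
measurements (SIC-POVMs).  Shparlinski and
Winterhof~\cite{ShparlinskiWinterhof2006} constructed $d+1$ bases with
$|\ip uv|^2=O(d^{-1}\log d)$ in every dimension.  Using elliptic curves, they
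removed the logarithm for almost all $d$, with an implied constant larger
than one.  Later constructions use other character sums in special
dimensions, or use resolvable designs and give about $\sqrt d$ bases; see
\cite{KumarMaitraRoy2024,McNultyWeigert2024}.  To the best of our knowledge,
$d+1$ bases satisfying \eqref{eq:KRSW} were not known to exist for all $d$,
even with a constant in place of $1+o(1)$.  Table~\ref{tab:comparison}
compares these results with ours.

\begin{table}[ht]
\centering\small
\caption{Families of $d+1$ orthonormal bases of $\C^d$.}
\label{tab:comparison}
\medskip
\begin{tabular}{lll}
\toprule
Dimension & $d|\ip uv|^2$ for different bases & References\\
\midrule
$d$ a prime power & $=1$ & \cite{Ivanovic1981,WoottersFields1989}\\
$d+1$ prime & $\le1+O(d^{-1/2})$ & \cite{KRSW2005}\\
almost all $d$ & $O(1)$ & \cite{ShparlinskiWinterhof2006}\\
all $d$ & $O(\log d)$ & \cite{ShparlinskiWinterhof2006}\\
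\midrule
all $d$ & $=1+O(d^{-19/80}\sqrt{\log d})$ & Theorem~\ref{thm:all-dimensions}\\
\bottomrule
\end{tabular}
\end{table}

Our starting point is an idea of Koo and Kwon~\cite{KooKwon2026}.  They
change a PN function at a single point, and use the planarity of the
unchanged function to compute the effect exactly.  The result is an almost
perfect nonlinear function with the least possible boomerang uniformity.
We make a one-point modification of the bases attached to a PN function.
In our case the point is removed, so that the dimension drops by one, and the
modification is repeated until a prescribed dimension is reached.

The difficulty lies in the repetition.  In dimension $n$, the inner products
have size $n^{-1/2}$, and one modification changes them by $O(n^{-1})$.
The triangle inequality therefore allows only $o(\sqrt n)$ modifications.
It is not known that every $d$ lies within $o(\sqrt d)$ of a prime power, even
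under the Riemann hypothesis.  We show that the points and the signs of the
corrections can be chosen so that $m$ modifications change all inner products
simultaneously by only $O(\sqrt{m\log n}/n)$.

We call a family of orthonormal bases of $\K^d$ \emph{$\eps$-unbiased} if
\[
 \bigl|\,d|\ip uv|^2-1\,\bigr|\le\eps
\]
for all $u,v$ in different bases.  This two-sided condition, with
$\eps=o(1)$, is stronger than \eqref{eq:KRSW}.  Let $M_\K(d,\eps)$ be the
largest size of such a family, and put
\[
 \eps_d:=d^{-19/80}\sqrt{\log d}.
\]

\paragraph{Main contributions.}
In Section~\ref{sec:construction}, Lemmas~\ref{lem:one-point}
and~\ref{lem:increment} describe a single modification and its effect on
inner products.  Theorem~\ref{thm:iteration} controls $m$ successive
modifications.  By Corollary~\ref{cor:descent}, any $k$ mutually unbiased
bases of $\K^n$ give $k$ bases of $\K^{n-m}$ that are
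$O(\sqrt{m\log n/n})$-unbiased, for all $m$ up to a constant multiple of
$n/\log n$.

Section~\ref{sec:applications} contains the existence results.
Theorem~\ref{thm:all-dimensions} proves that
\[
 M_\C(d,320\eps_d)\ge d+1\qquad\text{for all sufficiently large }d.
\]
Theorem~\ref{thm:SIC} gives approximate SIC-POVMs with error $O(\eps_d)$ in
every dimension, and Corollary~\ref{cor:real} treats real bases.

Section~\ref{sec:optimality} shows that these results are close to best
possible.  Theorem~\ref{thm:maximum} proves that, for large $d$ and
$2000\eps_d\le\eps\le1/2$,
\[
 \frac{\eps^2d}{2\cdot10^6\log d}\le M_\C(d,\eps)-(d+1)\le4\eps^2d .
\]
In this range, the maximum is thus determined up to a logarithmic factor in
the second-order term, whatever the factorization of $d$.

Two ingredients of the construction come from earlier work.  The correction
in Lemma~\ref{lem:one-point} is the rank-one case of the Schur complement
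formula that Jaming and Matolcsi~\cite{JamingMatolcsi2015} used to turn one
Hadamard matrix into a smaller flat orthogonal matrix.  The choices in
Theorem~\ref{thm:iteration} are guided by an exponential potential, as in
Spencer's balancing algorithm~\cite{Spencer1977}.  The new point is that the
error has almost zero mean for all pairs of bases at once.

Notation and quoted results are in Section~\ref{sec:preliminaries}, and
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:preliminaries}

For a finite set $X$, we give $\K^X$ the inner product
$\ip uv=\sum_{x\in X}\overline{u(x)}v(x)$, and write $e_x$ for its standard
basis vectors.  Logarithms are natural, and all implied constants are absolute.

Let $\B_0,\ldots,\B_{k-1}$ be orthonormal bases of $\K^X$.  An \emph{overlap}
of this family is an inner product $\ip uv$ with $u\in\B_i$, $v\in\B_j$ and
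$i\ne j$.  After a unitary change of coordinates, which is orthogonal when
$\K=\R$, we may assume that $\B_0$ is the standard basis.  We then call the
family \emph{normalized}.  In a normalized family, every coordinate
$v(x)=\ip{e_x}v$ of a vector $v\in\B_j$, $j\ge1$, is an overlap.

Let $q$ be an odd prime power.  A function $g:\F_q\to\F_q$ is PN if
$x\mapsto g(x+h)-g(x)$ is a permutation for every $h\ne0$.  The function
$g(x)=x^2$ is an example.  Fix a nontrivial additive character $\psi$ of
$\F_q$, and put
\begin{equation}\label{eq:planar-bases}
 u_{a,b}(x):=q^{-1/2}\psi\bigl(ag(x)+bx\bigr)\qquad(a,b,x\in\F_q).
\end{equation}
The next lemma is well known~\cite{RoyScott2007,WoottersFields1989}.

\begin{lemma}\label{lem:planar}
If $g$ is PN, then the standard basis and the $q$ sets
$\{u_{a,b}:b\in\F_q\}$, $a\in\F_q$, are $q+1$ mutually unbiased bases of
$\C^q$.
\end{lemma}

\begin{proof}
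Each set is an orthonormal basis by orthogonality of characters, and
$|u_{a,b}(x)|^2=1/q$.  For $a\ne0$ and $b\in\F_q$,
\[
 \Bigl|\sum_x\psi(ag(x)+bx)\Bigr|^2
 =\sum_h\psi(bh)\sum_x\psi\bigl(a(g(x+h)-g(x))\bigr)=q,
\]
because the inner sum vanishes for $h\ne0$.  Apply this to the differences of
the parameters of two vectors in different sets.
\end{proof}

We use Hoeffding's lemma~\cite{Hoeffding1963} in the following form.  If $Y$
is a real random variable with $|Y|\le b$, then
\begin{equation}\label{eq:hoeffding}
 \E e^{\lambda Y}\le\exp\bigl(\lambda\E Y+\lambda^2b^2/2\bigr)
 \qquad(\lambda\ge0).
\end{equation}
We also use the theorem of Baker, Harman and Pintz~\cite{BHP2001}.

\begin{lemma}\label{lem:primes}
For all sufficiently large $y$, the interval $[y-y^{21/40},y]$ contains a
prime.
\end{lemma}

\section{A construction of approximately unbiased bases\\by one-point modifications}
\label{sec:construction}

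\subsection{A single modification and its effect on overlaps}
\label{subsec:single}

Let $\B$ be an orthonormal basis of $\K^X$.  Choose a point $x\in X$, a vector
$w\in\B$ with $|w(x)|<1$, and a sign $\sigma\in\{1,-1\}$.  For
$u\in\B\setminus\{w\}$, define
\begin{equation}\label{eq:modification}
 c_u:=-\frac{u(x)}{w(x)+\sigma},\qquad
 u^\flat:=(u+c_uw)\big|_{X\setminus\{x\}}.
\end{equation}
Thus the point $x$ and the vector $w$ are discarded, and a multiple of $w$ is
added to each remaining vector.

\begin{lemma}[One-point modification]\label{lem:one-point}
The vectors $u^\flat$, $u\in\B\setminus\{w\}$, form an orthonormal basis of
$\K^{X\setminus\{x\}}$.
\end{lemma}

\begin{proof}
By the definition of $c_u$, the discarded coordinate is
\begin{equation}\label{eq:discarded}
 (u+c_uw)(x)=-\sigma c_u .
\end{equation}
For $u,u'\in\B\setminus\{w\}$, we have
$\ip{u+c_uw}{u'+c_{u'}w}=\ip u{u'}+\overline{c_u}c_{u'}$.
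By \eqref{eq:discarded}, the point $x$ contributes exactly
$\overline{c_u}c_{u'}$ to this inner product.  Hence
$\ip{u^\flat}{u'^\flat}=\ip u{u'}$.  There are $|X|-1$ vectors, so they form
a basis.
\end{proof}

Now let $\B_0,\ldots,\B_{k-1}$ be a normalized family with $k\ge2$, all of
whose overlaps have modulus less than one.  Fix a vector $w_j\in\B_j$ for each
$j\ge1$.  Given $x\in X$ and signs $\sigma_1,\ldots,\sigma_{k-1}$, apply
\eqref{eq:modification} to each $\B_j$, $j\ge1$, with $(x,w_j,\sigma_j)$.
Replace $\B_0$ by the standard basis of $\K^{X\setminus\{x\}}$, and write
$e_y^\flat$ for the restriction of $e_y$ when $y\ne x$.  This gives a
normalized family of $k$ orthonormal bases of $\K^{X\setminus\{x\}}$.

Let $u,v$ belong to different bases, neither being one of the $w_j$.  Define
\[
 \Delta(u,v):=
 \begin{cases}
  0,&u=e_x\in\B_0\text{ or }v=e_x\in\B_0,\\
  \ip{u^\flat}{v^\flat}-\ip uv,&\text{otherwise}.
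 \end{cases}
\]

\begin{lemma}[Size and mean of the error]\label{lem:increment}
Suppose that all overlaps of the family have modulus at most $\mu\le1/14$.
Choose $x\in X$ and the signs $\sigma_j$ uniformly and independently at
random.  Then, for every pair $u,v$ as above,
\[
 |\Delta(u,v)|\le4\mu^2\qquad\text{and}\qquad
 |\E\Delta(u,v)|\le15\mu^3 .
\]
\end{lemma}

\begin{proof}
For $j\ge1$ and $v\in\B_j\setminus\{w_j\}$, write
\begin{equation}\label{eq:expansion}
 c_v=-\sigma_jv(x)+r_v,\qquad
 r_v=\frac{\sigma_jv(x)w_j(x)}{w_j(x)+\sigma_j}.
\end{equation}
The coordinates $v(x)$ and $w_j(x)$ are overlaps, so
\begin{equation}\label{eq:c-bounds}
 |c_v|\le2\mu,\qquad |r_v|\le2\mu^2 .
\end{equation}
Interchanging $u$ and $v$ conjugates $\Delta(u,v)$, so there are two cases.

Suppose first that $u=e_y\in\B_0$ and $v\in\B_j$ with $j\ge1$.  For $x\ne y$,
\[
 \Delta(u,v)=c_vw_j(y)=-\sigma_jv(x)w_j(y)+r_vw_j(y).
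\]
The first term has modulus at most $\mu^2$, and has mean zero for each fixed
$x$.  The second has modulus at most $2\mu^3$.  Since $\Delta(u,v)=0$ for
$x=y$, both bounds follow.

Suppose next that $u\in\B_i$ and $v\in\B_j$, where $i,j\ge1$ and $i\ne j$.
Expand $\ip{u+c_uw_i}{v+c_vw_j}$, and subtract the contribution of $x$ given
by \eqref{eq:discarded}.  This yields the exact formula
\begin{equation}\label{eq:exact-error}
 \Delta(u,v)=\overline{c_u}\ip{w_i}v+c_v\ip u{w_j}
 +\overline{c_u}c_v\ip{w_i}{w_j}-\sigma_i\sigma_j\overline{c_u}c_v .
\end{equation}
The three inner products on the right are overlaps.  Substituting
\eqref{eq:expansion} in the first, second and fourth terms gives
\begin{equation}\label{eq:main-error}
 \Delta(u,v)=-\sigma_i\overline{u(x)}\ip{w_i}v-\sigma_jv(x)\ip u{w_j}
 -\overline{u(x)}v(x)+R,
\end{equation}
where
\[
 R=\overline{r_u}\ip{w_i}v+r_v\ip u{w_j}+\overline{c_u}c_v\ip{w_i}{w_j}
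   +\sigma_j\overline{u(x)}\,r_v-\sigma_i\sigma_j\overline{r_u}\,c_v .
\]
By \eqref{eq:c-bounds}, $|R|\le(2+2+4+2+4)\mu^3=14\mu^3$.  Hence
$|\Delta(u,v)|\le3\mu^2+14\mu^3\le4\mu^2$.

The first two terms of \eqref{eq:main-error} have mean zero, because the signs
are independent of $x$.  The third has mean $-\ip uv/|X|$.  Since $v$ is a unit
vector with coordinates bounded by $\mu$, we have $1/|X|\le\mu^2$.  Therefore
$|\E\Delta(u,v)|\le\mu^3+14\mu^3$.
\end{proof}

\begin{remark}\label{rem:first-step}
For the bases \eqref{eq:planar-bases} with $g(0)=0$, take $x=0$, discard the
vectors $u_{a,0}$, and choose every sign to be $1$.  Then
\[
 u_{a,b}^\flat(y)=\frac{\psi(ag(y))}{\sqrt q}
 \Bigl(\psi(by)-\frac1{1+\sqrt q}\Bigr)
 \qquad(a\in\F_q,\ b,y\in\F_q^*).
\]
Together with the standard basis, these vectors form $q+1$ bases of
$\C^{q-1}$ that are $O(q^{-1/2})$-unbiased.  The next step no longer has a
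planar function to work with.  This is why Lemma~\ref{lem:increment} assumes
only an upper bound on the overlaps.
\end{remark}

\subsection{Repeated modifications}
\label{subsec:iteration}

After any number of modifications, each surviving vector descends from a
unique original vector, which we call its \emph{ancestor}.

\begin{theorem}[Cancellation of errors]\label{thm:iteration}
Let $1\le m<n$, put
\[
 \eta:=\sqrt{\frac{m\log n}{n}},
\]
and assume that $\eta\le10^{-3}$.  Consider a normalized family of $k$
orthonormal bases of $\K^n$, where $2\le k\le2n$, whose overlaps have modulus
at most $3/(2\sqrt n)$.  Then $m$ one-point modifications can be chosen so that
every overlap of the resulting $k$ orthonormal bases of $\K^{n-m}$ differs from
the overlap of the two ancestors by at most $74\eta/\sqrt n$.
\end{theorem}

\begin{proof}
The hypothesis on $\eta$ forces $n>10^6$ and $m/n\le\eta^2\le\eta/1000$.  Put
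\[
 L:=\log n,\qquad \mu:=\frac2{\sqrt n},\qquad
 \lambda:=\frac1{\mu^2}\sqrt{\frac Lm},\qquad
 \gamma:=15\lambda\mu^3+8\lambda^2\mu^4 .
\]
In particular, $\mu\le1/14$.  After $t$ modifications, let $\mathcal P_t$ be
the set of pairs $(u,v)$ with $u$ in the $i$th basis, $v$ in the $j$th basis,
and $i<j$.  For such a pair, let $E_t(u,v)$ be $\ip uv$ minus the overlap of
the ancestors.  With $\Theta=\{\pm1,\pm\sqrt{-1}\}$, define
\[
 \Phi_t:=\sum_{(u,v)\in\mathcal P_t}\ \sum_{\theta\in\Theta}
 \exp\bigl(\lambda\Rea(\theta E_t(u,v))\bigr).
\]
We choose the modifications inductively so that
\begin{equation}\label{eq:potential}
 \Phi_t\le n^5e^{t\gamma}\qquad(0\le t\le m).
\end{equation}
For $t=0$, we have $\Phi_0=4|\mathcal P_0|\le2k^2n^2\le8n^4\le n^5$.

Suppose that \eqref{eq:potential} holds for some $t\le m$.  Every term of
$\Phi_t$ is then at most $n^5e^{m\gamma}$.  Since
$|z|\le\sqrt2\max_{\theta\in\Theta}\Rea(\theta z)$ for $z\in\C$, we obtain
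\begin{equation}\label{eq:error-bound}
\begin{aligned}
 |E_t(u,v)|
 &\le\sqrt2\,\frac{5L+m\gamma}{\lambda}
  =\sqrt2\,\bigl(13\mu^2\sqrt{mL}+15m\mu^3\bigr)\\
 &=\frac{\sqrt2}{\sqrt n}\Bigl(52\eta+\frac{120m}n\Bigr)
  \le\frac{74\eta}{\sqrt n}.
\end{aligned}
\end{equation}
Thus all current overlaps have modulus at most $(1.5+0.074)/\sqrt n\le\mu$.

If $t<m$, fix the vectors $w_j$ arbitrarily and choose the next point and signs
at random.  Lemma~\ref{lem:increment} applies.  Together with
\eqref{eq:hoeffding} for $b=4\mu^2$, it gives
\[
 \E\exp\bigl(\lambda\Rea(\theta\Delta(u,v))\bigr)\le e^\gamma
 \qquad(\theta\in\Theta)
\]
for every pair $(u,v)\in\mathcal P_t$ that contains no $w_j$.  If this pair
survives, its term in $\Phi_{t+1}$ is its term in $\Phi_t$ multiplied by
$\exp(\lambda\Rea(\theta\Delta(u,v)))$.  Pairs that do not survive contribute
nothing to $\Phi_{t+1}$, and all terms are positive.  Consequently,
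$\E\Phi_{t+1}\le e^\gamma\Phi_t$, and some choice of the point and signs
satisfies \eqref{eq:potential} for $t+1$.

This completes the induction.  The theorem is \eqref{eq:error-bound} with
$t=m$.
\end{proof}

\begin{corollary}[Lowering the dimension]\label{cor:descent}
Let $n\ge2$ and $0\le m<n$, and suppose that
$\eta=\sqrt{m\log n/n}\le10^{-3}$.  Let $0\le\delta\le1$ and $2\le k\le2n$.
If $\K^n$ has $k$ orthonormal bases that are $\delta$-unbiased, then
$\K^{n-m}$ has $k$ orthonormal bases that are $(\delta+220\eta)$-unbiased.
\end{corollary}

\begin{proof}
We may assume that $m\ge1$ and that the family is normalized.  Its overlaps
have modulus at most $\sqrt{2/n}$, so Theorem~\ref{thm:iteration} applies.
Let $z'$ be a final overlap, and let $z$ be the overlap of the ancestors.  Then
\[
 \bigl|n|z'|^2-n|z|^2\bigr|\le74\eta\,(2\sqrt2+74\eta)\le215\eta .
\]
In particular, $n|z'|^2\le3$, and so $m|z'|^2\le3m/n\le\eta$.  It follows that
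$\bigl|(n-m)|z'|^2-1\bigr|\le\delta+216\eta$.
\end{proof}

\begin{remark}\label{rem:deterministic}
The construction can be made deterministic.  Each term of $\Phi_{t+1}$ depends
on the point $x$ and on at most two signs.  Hence the conditional expectation
of $\Phi_{t+1}$, given $x$ and some of the signs, is obtained by averaging at
most four values for each term.  One can therefore fix $x$, and then the signs
one by one, without ever increasing this expectation.  In exact arithmetic,
the number of arithmetic operations and evaluations of the exponential
function is polynomial in $n$.
\end{remark}

\section{Approximately unbiased bases and SIC-POVMs\\in every dimension}
\label{sec:applications}

\subsection{Complex bases from planar functions}

\begin{theorem}[Existence in every dimension]\label{thm:all-dimensions}
For every sufficiently large $d$, the space $\C^d$ has $d+1$ orthonormal bases
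such that
\[
 \Bigl|\,|\ip uv|^2-\frac1d\,\Bigr|\le\frac{320\,\eps_d}{d}
\]
for all $u,v$ in different bases.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:primes} with $y=d+2d^{21/40}$ gives a prime $p$ with
$d\le p\le d+2d^{21/40}$.  By Lemma~\ref{lem:planar} with $g(x)=x^2$, the space
$\C^p$ has $p+1\ge d+1$ mutually unbiased bases.  Put $m=p-d$.  Since
$(\log y)/y$ decreases for $y\ge3$,
\[
 \eta^2=\frac{m\log p}p\le\frac{2d^{21/40}\log d}{d}=2\eps_d^2 .
\]
Thus $\eta\le10^{-3}$ for large $d$.  Apply Corollary~\ref{cor:descent} with
$n=p$ and $\delta=0$, and note that $220\sqrt2<320$.
\end{proof}

With an unspecified constant in place of $320$, the conclusion holds trivially
for the finitely many remaining $d\ge2$.

\begin{remark}\label{rem:gaps}
If there is a prime in $[d,d+h]$, where $1\le h\le10^{-6}d/\log d$, the same
proof gives the error $220\sqrt{h\log d/d}$.  Jia~\cite{Jia1996} proved that,
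for each fixed $\tau>0$, the interval $[d,d+d^{1/20+\tau}]$ contains a prime
for almost all $d$.  Hence the error is $O(d^{-19/40+\tau})$ for almost all
$d$.  Cram\'er's conjecture would give $O(d^{-1/2}(\log d)^{3/2})$ for all $d$.
\end{remark}

\subsection{Approximately symmetric informationally complete measurements}

A SIC-POVM in $\C^d$ is given by $d^2$ unit vectors with
$|\ip{v_i}{v_j}|^2=1/(d+1)$ for $i\ne j$.  The matrices $v_iv_i^*/d$ then sum
to the identity and are linearly independent.  Zauner~\cite{Zauner1999}
conjectured that such vectors exist for every $d$.  The approximate notion of
\cite{KRSW2005} keeps the last two properties and relaxes the condition on
inner products to an upper bound.  We obtain a two-sided version in every
dimension.  The proof makes one more one-point modification, in which a single
coordinate of each basis is rescaled.  This device was used for equiangular
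lines by Jedwab and Wiebe~\cite{JedwabWiebe2016}.

\begin{theorem}[Approximate SIC-POVMs]\label{thm:SIC}
For every sufficiently large $d$, there are $v_1,\ldots,v_{d^2}\in\C^d$ with
the following properties.
\begin{enumerate}
\item[(i)] $\sum_iv_iv_i^*=dI$.
\item[(ii)] $\|v_i\|^2=1+O(\eps_d)$, and
 $d|\ip{v_i}{v_j}|^2=1+O(\eps_d)$ for $i\ne j$.
\item[(iii)] The matrices $v_iv_i^*$ form a basis of the real space of
 Hermitian $d\times d$ matrices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\B_0,\ldots,\B_d$ be the family in Theorem~\ref{thm:all-dimensions},
normalized and with coordinates $1,\ldots,d$.  Put $s=(1+\sqrt d)^{1/2}$.  Let
$D_j$ be the diagonal matrix that multiplies the $j$th coordinate by $s$ and
fixes the others.  Consider the $d^2$ vectors
\[
 (1+d^{-1/2})^{-1/2}D_ju\qquad(1\le j\le d,\ u\in\B_j).
\]
Since $\B_j$ is orthonormal,
\[
 \sum_{j=1}^d\sum_{u\in\B_j}(D_ju)(D_ju)^*=\sum_{j=1}^dD_j^2=(d+\sqrt d)I,
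\]
which proves (i).

For $u,u'\in\B_j$, we have
\[
 \ip{D_ju}{D_ju'}=\ip u{u'}+\sqrt d\;\overline{u(j)}u'(j).
\]
Here $d|u(j)|^2$ and $d|u'(j)|^2$ are both $1+O(\eps_d)$.  Hence
$\|D_ju\|^2=1+O(d^{-1/2})$, and $d|\ip{D_ju}{D_ju'}|^2=1+O(\eps_d)$ for
$u\ne u'$.  For $u\in\B_i$ and $v\in\B_j$ with $i\ne j$,
\[
 \ip{D_iu}{D_jv}
 =\ip uv+(s-1)\bigl(\overline{u(i)}v(i)+\overline{u(j)}v(j)\bigr)
 =\ip uv+O(d^{-3/4}).
\]
Since $d^{-1/4}\le\eps_d$, these estimates prove (ii).

To obtain (iii), consider the determinant of the matrices $v_iv_i^*$ in a fixed
basis of the Hermitian matrices.  It is a polynomial in the real and imaginary
parts of the $v_i$.  It is not the zero polynomial, as shown by the vectors
$e_a$, $e_a+e_b$ and $e_a+\sqrt{-1}\,e_b$ with $a<b$.  Hence an arbitrarily
small perturbation of the vectors gives (iii).  For the perturbed vectors,
put $S=d^{-1}\sum_iv_iv_i^*$, and replace each $v_i$ by $S^{-1/2}v_i$.  This
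restores (i) and preserves (iii).  As the perturbation tends to zero, $S$ tends
to $I$, so (ii) also holds when the perturbation is small enough.
\end{proof}

\subsection{Real bases}

The modifications use only real signs, so they apply equally over $\R$.
Kerdock sets give $4^t/2+1$ mutually unbiased bases of $\R^{4^t}$ for
$t\ge1$~\cite{CCKS1997}.  These dimensions are too sparse to reach every $d$.
For general $d$, we start instead from the net construction of Wocjan and
Beth~\cite{WocjanBeth2005}.

\begin{corollary}\label{cor:real}
\textup{(i)} Let $d\le n=4^t$, where $t\ge1$, and suppose that
$\eta=\sqrt{(n-d)\log n/n}\le10^{-3}$.  Then $M_\R(d,220\eta)\ge n/2+1$.

\smallskip
\noindent\textup{(ii)} For every sufficiently large $d$, the space $\R^d$ has
more than $\sqrt d$ orthonormal bases that are $O(1/\log d)$-unbiased.
\end{corollary}

\begin{proof}
(i) Apply Corollary~\ref{cor:descent} to the Kerdock bases.

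(ii) By the prime number theorem for arithmetic progressions with its classical
error term, there is a prime $s\equiv3\pmod4$ with
$\sqrt d\le s\le\sqrt d\,(1+(\log d)^{-3})$.  Paley's Hadamard matrix of order
$s+1$~\cite{Paley1933} gives two mutually unbiased bases of $\R^{s+1}$.
Apply Corollary~\ref{cor:descent} with $m=1$.  The transition matrix $Q$
between the two resulting bases of $\R^s$ is orthogonal, and
$sQ_{ab}^2=1+O(\sqrt{\log s/s})$ for all $a,b$.

Index the coordinates of $\R^{s^2}$ by the points of the affine plane $\F_s^2$.
For each line, label its points by $1,\ldots,s$, and regard the columns of $Q$
as vectors supported on that line.  Each of the $s+1$ parallel classes then
gives an orthonormal basis of $\R^{s^2}$.  Lines in different classes meet in
exactly one point, so each overlap is a product of two entries of $Q$.  These
bases are therefore $O(\sqrt{\log s/s})$-unbiased.  Finally, apply
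Corollary~\ref{cor:descent} with $n=s^2$ and $m=s^2-d=O(d/(\log d)^3)$, for
which $\eta=O(1/\log d)$.
\end{proof}

\section{The maximum number of approximately unbiased bases}
\label{sec:optimality}

The upper bound below follows from the usual comparison of the rank and the
traces of a Gram matrix, as in the bound of Welch~\cite{Welch1974}.

\begin{proposition}\label{prop:upper}
For $d\ge3$ and $0\le\eps\le1/2$,
\[
 M_\C(d,\eps)\le1+d(1+4\eps^2),\qquad
 M_\R(d,\eps)\le1+\frac d2(1+4\eps^2).
\]
\end{proposition}

\begin{proof}
Consider $k$ bases that are $\eps$-unbiased.  To each of their vectors $u$,
attach the traceless Hermitian matrix $\pi_u=uu^*-I/d$.  Let $\Gamma$ be the
Gram matrix with entries
\[
 \tr(\pi_u\pi_v)=|\ip uv|^2-1/d .
\]
Each of the $k$ diagonal blocks of $\Gamma$ is an orthogonal projection of rank
$d-1$.  The other $k(k-1)d^2$ entries have modulus at most $\eps/d$.  Hence
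\[
 \tr\Gamma=k(d-1),\qquad \tr\Gamma^2\le k(d-1)+k(k-1)\eps^2 .
\]
The rank of $\Gamma$ is at most $\rho(d-1)$, where $\rho=d+1$ for $\K=\C$ and
$\rho=d/2+1$ for $\K=\R$.  By the Cauchy--Schwarz inequality,
$(\tr\Gamma)^2\le\rho(d-1)\tr\Gamma^2$, which simplifies to
\[
 (k-1)\Bigl(1-\frac{\rho\eps^2}{d-1}\Bigr)\le\rho-1 .
\]
Now $\rho/(d-1)\le2$ for $d\ge3$, and $(1-2\eps^2)^{-1}\le1+4\eps^2$ for
$\eps\le1/2$.  This gives both assertions.
\end{proof}

\begin{theorem}[The maximum number of bases]\label{thm:maximum}
For all sufficiently large $d$ and all $\eps$ with
$2000\eps_d\le\eps\le1/2$,
\[
 d+1+\frac{\eps^2d}{2\cdot10^6\log d}\le M_\C(d,\eps)\le d+1+4\eps^2d .
\]
In particular, $M_\C(d,\eps)=(1+o(1))d$ whenever $\eps\to0$ in this range.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}.  Put
$h=10^{-6}\eps^2d/\log d$.  The hypothesis on $\eps$ gives
$4d^{21/40}\le h\le d$, and hence $(d+h)^{21/40}\le2d^{21/40}\le h/2$.
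By Lemma~\ref{lem:primes}, there is a prime $p\in[d+h/2,d+h]$.  With $m=p-d$,
\[
 \eta^2=\frac{m\log p}p\le\frac{h\log d}d=10^{-6}\eps^2 .
\]
Thus $\eta\le10^{-3}$ and $220\eta\le\eps$.  Lemma~\ref{lem:planar} and
Corollary~\ref{cor:descent} give $M_\C(d,\eps)\ge p+1\ge d+1+h/2$.
\end{proof}

\begin{remark}\label{rem:sharpness}
The error in Corollary~\ref{cor:descent} is optimal up to a factor
$O(\sqrt{\log n})$.  Indeed, starting from $n+1$ mutually unbiased bases of
$\C^n$, it produces $n+1$ bases in dimension $d=n-m$.  By
Proposition~\ref{prop:upper}, any $n+1$ bases of $\C^d$ that are
$\eps$-unbiased, however they are constructed, satisfy
$\eps\ge\frac12\sqrt{m/d}$.
\end{remark}

\section{Conclusion and further directions}\label{sec:conclusion}

Repeated one-point modifications carry the mutually unbiased bases of a planar
function from a prime dimension to all nearby smaller dimensions.  They keorthonormality exact and lose only a power-small amount of unbiasedness.
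Consequently, every $\C^d$ has $d+1$ approximately mutually unbiased bases and
an approximate SIC-POVM.  We have also found the largest possible number of
$\eps$-unbiased bases, up to a logarithmic factor in the second-order term.

These results do not decide the exact existence problems for mutually unbiased
bases or SIC-POVMs.  They do show that any proof excluding $d+1$ mutually
unbiased bases in a large dimension must detect relative errors as small as
$O(\eps_d)$ in the overlaps.

Three questions remain.  The first is whether the factor $\log d$ in
Theorem~\ref{thm:maximum} can be removed.  The second is whether
$M_\R(d,o(1))$ can be linear in $d$ for all $d$; by
Corollary~\ref{cor:real} and Proposition~\ref{prop:upper}, it lies between
$\sqrt d$ and $(1/2+o(1))d$.  The third concerns state reconstruction.
Theorem~\ref{thm:SIC}(iii) gives no bound on the condition number of the
measurement, and it would be useful to obtain one while keeping the bounds on
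the overlaps.

\end{document}
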